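\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\srho}{\sqrt{\rho}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sub-critical Euler--Poisson equations with pressure]
{A short proof of global regularity for\\ sub-critical Euler--Poisson equations with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B30}
\keywords{Euler--Poisson equations, Riemann invariants, critical thresholds, global regularity}

\begin{abstract}
We give a short proof of the theorem of Tadmor and Wei on global smooth solutions of the one-dimensional Euler--Poisson equations with $\gamma$-law pressure. It yields their critical threshold for all $\gamma\geq1$ at once. The Riccati system of the original proof is replaced by one linear identity for the Jacobian of the characteristic flow. The density is then bounded, uniformly in time, by an integration in space. In the isothermal case the identity can be solved explicitly, and the solution shows that the threshold is sharp.
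\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional charged gas is governed by the Euler--Poisson equations
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x=-p_x-k\rho\varphi_x,\qquad p=A\rho^\gamma,\quad\gamma\geq1,\\
-\varphi_{xx}=\rho.
\end{array}\right.
\end{equation}
Without the Poisson force, $k=0$, compression in the initial data leads to shocks \cite{La64}. Without the pressure, $A=0$, a repulsive force $k>0$ keeps the solution smooth exactly when $u_{0x}>-\sqrt{2k\rho_0}$ \cite{ELT01}.

We are concerned with the case $A,k>0$. Engelberg \cite{En96} obtained global smooth solutions for data whose two Riemann invariants increase, and breakdown under strong compression. Tadmor and Wei \cite{TW08} showed that a definite amount of compression is allowed: data of finite total charge give rise to a global $C^1$ solution whenever
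\begin{equation}\label{CT}
u_{0x}(x)\geq-K_0\sqrt{\rho_0(x)}+\sqrt{A\gamma}\,\frac{|\rho_{0x}(x)|}{\rho_0(x)^{\frac{3-\gamma}{2}}}
\qquad\text{for all }x\in\R.
\end{equation}
Their constant $K_0$ is recalled in \eqref{K0}. For $\gamma=1$ it equals $\sqrt{2k}$ and the condition is sharp. Later work includes thresholds for pressureless flows with radial symmetry \cite{WTB12} or a background charge \cite{CKKT26}, and large smooth solutions of the damped isothermal system \cite{CJ26,PSX26}. We know of no other proof of the theorem of \cite{TW08}.

The proof in \cite{TW08} derives a coupled Riccati system for the slopes of the Riemann invariants and rescales it by integrating factors. A separate lemma controls the density through the growth of the invariants themselves. The cases $\gamma=1$ and $\gamma>1$ are then treated in turn, the second by a buffer zone and a limiting argument. Sharpness for $\gamma=1$ comes from integrating a Riccati inequality.

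Our proof rests on the single identity \eqref{key}, which contains a free constant $L$. One choice of $L$ bounds the rescaled slopes from above, and a second bounds them from below. These bounds say that $|(\sqrt p)_x|\leq C\rho$, so the total charge bounds the density. This estimate is uniform in time, while that of \cite[Lemma 3.1]{TW08} grows polynomially or exponentially. For $\gamma=1$, the choices $L=\pm\sqrt{2k}$ give a formula for the Jacobian from which sharpness is read off. No second derivative of $\rho$ or $u$ appears. The a priori estimates occupy Lemmas \ref{lem:key} and \ref{lem:bounds}. The rest of the existence proof is the continuation argument, which is left implicit in \cite{TW08}. We write it out because an integrable density has no positive lower bound.

Several ingredients are borrowed. The rescaled slopes $X,Y$, their invariant interval $[-K_0,M_0]$, the use of the upper bound to obtain the lower one, and the lower bound on the density in Section \ref{sec:break} come from \cite{TW08}. It is also remarked there that bounds on $X,Y$ should improve the density estimate. Weighting slopes by the Jacobian of the characteristic flow is a classical device; see \cite{Jo74}, and \cite{ELT01} for the pressureless equations. A maximum principle for slopes on compact characteristic domains was used for the $p$-system in \cite{Ch17}.

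Section \ref{sec:RI} derives the identity, Section \ref{sec:global} proves global regularity, and Section \ref{sec:break} proves the converse.

\section{Riemann invariants and the characteristic flow}\label{sec:RI}

Throughout, solutions are $C^1$ and have $\rho>0$. Put
\[
\theta:=\frac{\gamma-1}{2}\geq0,\qquad c:=\sqrt{A\gamma}\,\rho^{\theta},\qquad
\lambda:=u-c,\qquad \mu:=u+c,\qquad F:=-\varphi_x,
\]
and write $D_\lambda:=\partial_t+\lambda\partial_x$, $D_\mu:=\partial_t+\mu\partial_x$. If $h(\rho)$ is a primitive of $c/\rho$, the Riemann invariants $R:=u-h$ and $S:=u+h$ satisfy $D_\lambda R=D_\mu S=kF$. Their slopes and rescaled slopes are
\[
r:=R_x=u_x-\frac{c\rho_x}{\rho},\qquad s:=S_x=u_x+\frac{c\rho_x}{\rho},\qquad
X:=\frac r\srho,\qquad Y:=\frac s\srho.
\]
The mass equation reads $D_\lambda\rho=-\rho s$, or equally $D_\mu\rho=-\rho r$. Hence
\begin{equation}\label{mass}
D_\lambda\,\rho^{-1/2}=\tfrac12Y,\qquad D_\mu\,\rho^{-1/2}=\tfrac12X.
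\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ preserves \eqref{EP}. It exchanges the two families of characteristics, and it exchanges $X$ with $Y$. We therefore argue for one family only.

\begin{lemma}\label{lem:key}
Let $x(\alpha,t)$ be the $\lambda$-characteristic issuing from $\alpha$, and let $J:=\partial_\alpha x=\exp\int_0^t\lambda_x\,dt'>0$. For every constant $L$,
\begin{equation}\label{key}
D_\lambda\big[J(r-L\srho)\big]=\frac{J\rho}{2}\big(2k-(1+\theta)LX+\theta LY\big).
\end{equation}
\end{lemma}

\begin{proof}
Along the characteristic, $R=R_0(\alpha)+k\int_0^tF\,dt'$. Differentiating in $\alpha$ and using $F_x=\rho$ gives $Jr=r_0(\alpha)+k\int_0^tJ\rho\,dt'$, that is, $D_\lambda(Jr)=kJ\rho$. Since $2\lambda_x=r+s-\theta(s-r)$, we also have
\[
D_\lambda(J\srho)=J\srho\,\Big(\lambda_x-\frac s2\Big)=\frac{J\rho}{2}\big((1+\theta)X-\theta Y\big).
\]
Subtract $L$ times this equation from the previous one.
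\end{proof}

\section{Global regularity for sub-critical data}\label{sec:global}

By a \emph{trapezoid} we mean a compact set
\[
\Delta=\{(x,t):\ a(t)\leq x\leq b(t),\ 0\leq t\leq t_1\},\qquad \dot a=\mu,\quad\dot b=\lambda,\quad a<b.
\]
Characteristics and particle paths, followed backward from a point of $\Delta$, stay in $\Delta$ and reach its base.

\begin{lemma}\label{lem:bounds}
Consider a solution of \eqref{EP} on a trapezoid $\Delta$. Let $M\geq\sqrt{2k}$, and let $K$ be the positive root of
\begin{equation}\label{root}
(1+\theta)K^2+\theta MK=2k.
\end{equation}
If $X,Y\leq M$ on the base, then $X,Y\leq M$ in $\Delta$. If in addition $X,Y\geq-K$ on the base, then in $\Delta$
\begin{equation}\label{bounds}
X,Y\geq-K\qquad\text{and}\qquad \big|(\sqrt p)_x\big|\leq\frac{\sqrt\gamma}{4}(M+K)\,\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the largest value taken by $X$ or $Y$ in $\Delta$, and suppose that $L>M$. It is attained at a positive time, say by $X$. At that point the nonpositive function $J(r-L\srho)$ vanishes, so its derivative along the incoming characteristic is nonnegative. But $X=L$ and $Y\leq L$ there, so by \eqref{key} this derivative is at most $\frac12J\rho\,(2k-L^2)<0$. Thus $X,Y\leq M$.

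Now take $L=-K$. By \eqref{key} and \eqref{root}, $Z:=J(r+K\srho)$ satisfies
\[
D_\lambda Z=\frac{KJ\rho}{2}\big((1+\theta)(X+K)+\theta(M-Y)\big)\geq\frac{(1+\theta)K\srho}{2}\,Z.
\]
So $Z$ stays nonnegative, which means $X\geq-K$. By symmetry $Y\geq-K$. Finally, $p=c^2\rho/\gamma$ and $p_x=c^2\rho_x$ give $(\sqrt p)_x=\frac{\sqrt\gamma}{4}(Y-X)\rho$.
\end{proof}

The constants of \cite{TW08} are
\begin{equation}\label{K0}
M_0:=\sup_{x}\max\big\{\sqrt{2k},X_0(x),Y_0(x)\big\},\qquad
K_0:=\frac{-\theta M_0+\sqrt{\theta^2M_0^2+8k(1+\theta)}}{2(1+\theta)}.
\end{equation}
For $\gamma>1$ this definition of $K_0>0$ presupposes $M_0<\infty$. For $\gamma=1$ we have $K_0=\sqrt{2k}$, and we allow $M_0=\infty$. The following statement contains \cite[Theorem 3.2]{TW08} and the existence part of \cite[Theorem 3.1]{TW08}.

\begin{theorem}\label{thm:global}
Let $A,k>0$ and $\gamma\geq1$. Let $u_0,\rho_0\in C^1(\R)$, with $\rho_0>0$ and $E_0:=\int_\R\rho_0\,dx<\infty$. If \eqref{CT} holds, then \eqref{EP} has a $C^1$ solution on $\R\times[0,\infty)$ with these data. When $M_0<\infty$, it satisfies for all $x$ and $t$
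\begin{equation}\label{uniform}
-K_0\leq X,Y\leq M_0,\qquad \sqrt{A\rho^\gamma}\leq\frac{\sqrt\gamma}{4}(M_0+K_0)E_0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:const}
Condition \eqref{CT} says that $X_0,Y_0\geq-K_0$, and $K_0$ is the root of \eqref{root} for $M=M_0$. So Lemma \ref{lem:bounds} applies on every trapezoid, with $K=K_0$ and $M=M_0$. If $\gamma=1$ and $M_0=\infty$, then $M$ does not enter \eqref{root}, and we take any $M\geq\sqrt{2k}$ that bounds $X_0,Y_0$ on the base.
\end{remark}

\begin{remark}\label{rem:local}
The only result we quote is the classical local existence theorem \cite{Do52,HW52}, \cite[Chapter 1]{LY85}. Let $U_t+B(U)U_x=G(U)$ be strictly hyperbolic, with smooth coefficients in an open set $\mathcal O$. For $C^1$ data on a compact interval with values in $\mathcal O$, there is a $C^1$ solution for a positive time in the region between the fastest characteristic from the left endpoint and the slowest one from the right endpoint. Solutions in such regions are unique. The time has a positive lower bound that depends only on a compact subset of $\mathcal O$ containing the values of the data, a bound for their derivative, and a positive lower bound for the length of the interval.
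\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We apply Remark \ref{rem:local} to $U=(\rho,u,F)$ and the system
\[
\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\frac{p_x}{\rho}=kF,\qquad F_t+uF_x=0,
\]
whose speeds are $\lambda<u<\mu$, with $F_0(x):=\int_{-\infty}^x\rho_0-\frac12E_0$. The particle flow carries both $F$ and $\rho\,dx$, so $F_x=\rho$ and $|F|\leq\frac12E_0$ persist. Thus we obtain a solution of \eqref{EP}, and each horizontal section of a trapezoid has charge at most $E_0$.

Fix $T>0$ and put $C:=\frac14K_0^2E_0+\sqrt{A\gamma}$. Since $\rho_0$ is integrable, there are points $a_0<0<b_0$, as far from the origin as we wish, at which $\rho_0^{-1/2}\geq1+\frac12K_0T$. Choose them with $|a_0|,b_0\geq e^T(1+C)$. Consider the solution on any trapezoid $\Delta$ with base $[a_0,b_0]$ and height at most $T$. By \eqref{mass} and \eqref{bounds}, $\rho\leq1$ on both sides of $\Delta$.

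\emph{The solution stays bounded.} Integrating \eqref{bounds} in $x$ from a side gives $\sqrt p\leq\sqrt A+\frac{\sqrt\gamma}{4}(M+K_0)E_0$. Hence $\rho,c,r,s$ are bounded. So are $\ln\rho$ and $u$, because their derivatives along particle paths are $-\frac12(r+s)$ and $kF-\frac c2(s-r)$. Therefore $U$ stays in a compact subset of $\{\rho>0\}$ and $U_x$ is bounded, independently of the height of $\Delta$.

\emph{The sides stay far apart.} Let $y(t)$ be the particle path from the origin, and let $\ell$ be its distance to either side. We have $u_x\geq-K_0\srho\geq-1-\frac14K_0^2\rho$ in $\Delta$, and $c\leq\sqrt{A\gamma}$ on the sides. So $\dot\ell\geq-\ell-C$ as long as $y$ is in $\Delta$, and
\begin{equation}\label{gap}
y(t)-a(t)\geq e^{-T}|a_0|-C\geq1,\qquad b(t)-y(t)\geq e^{-T}b_0-C\geq1.
\end{equation}
In particular $y$ never reaches a side.

By Remark \ref{rem:local}, the solution can now be continued in steps of a fixed size up to time $T$. Solutions with nested bases agree by uniqueness, so they share the path $y$. By \eqref{gap}, their trapezoids exhaust $\R\times[0,T]$ as $a_0\to-\infty$ and $b_0\to\infty$. Since $T$ is arbitrary, uniqueness yields a global solution. Finally, \eqref{uniform} follows from Lemma \ref{lem:bounds}, because $\int_\R\rho\,dx\leq E_0$ forces $\inf_x\rho(x,t)=0$.
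\end{proof}

\section{Breakdown for super-critical data}\label{sec:break}

We say that a global solution has \emph{complete characteristics} if each characteristic is defined for all $t\geq0$. This holds whenever $u$ and $c$ grow at most linearly in $x$, uniformly on bounded time intervals. By \eqref{uniform}, it holds for the solutions of Theorem \ref{thm:global} when $M_0<\infty$. The next statement is the ``only if'' part of \cite[Theorem 3.1]{TW08}.

\begin{theorem}\label{thm:break}
Let $\gamma=1$ and $M_0<\infty$. If \eqref{CT} fails at some point, then \eqref{EP} has no global $C^1$ solution with complete characteristics.
\end{theorem}

\begin{remark}
The statement in \cite{TW08} does not display these two provisos, but its proof relies on them: it follows characteristics for all time, and it uses a finite upper bound $Y_1$ for $Y_0$. We claim nothing without them. As in \cite{TW08}, only $Y_0$ has to be bounded above when $X_0$ violates the threshold, since for $\theta=0$ the proof of Lemma \ref{lem:bounds} bounds $X$ and $Y$ separately.
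\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:break}]
Suppose there is such a solution, and put $\kappa:=\sqrt{2k}$. By symmetry we may assume $X_0(\alpha)<-\kappa$ for some $\alpha$. For $\theta=0$ and $L=\mp\kappa$, the identity \eqref{key} reads
\[
D_\lambda\big[J(r\pm\kappa\srho)\big]=\pm\frac{\kappa\srho}{2}\,J(r\pm\kappa\srho).
\]
Solve both equations along the $\lambda$-characteristic from $\alpha$ and subtract:
\begin{equation}\label{jac}
2\kappa J\sqrt{\frac{\rho}{\rho_0(\alpha)}}=\big(\kappa+X_0(\alpha)\big)e^{\tau}+\big(\kappa-X_0(\alpha)\big)e^{-\tau},
\qquad\tau:=\frac\kappa2\int_0^t\srho\,dt'.
\end{equation}
Every point lies in a trapezoid, so $Y\leq M_0$ by Lemma \ref{lem:bounds}. Then \eqref{mass} gives $\rho^{-1/2}\leq\rho_0(\alpha)^{-1/2}+\frac12M_0t$ along the characteristic, whence $\tau\to\infty$. The right side of \eqref{jac} thus becomes negative, which contradicts $J>0$.
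\end{proof}

\begin{remark}
Under the same provisos, a value $X_0(\alpha)<-\sqrt{2k}$ or $Y_0(\alpha)<-\sqrt{2k}$ also forces breakdown when $\gamma>1$. This is the separate result \cite[Theorem 4.1]{TW08}, and it is not needed above. To prove it, consider the region between the two characteristics issuing from $\alpha$. Forward characteristics do not leave it. Each of its points is reached from $(\alpha,0)$ along two characteristic arcs, so $\rho^{-1/2}\leq\rho_0(\alpha)^{-1/2}+\frac12M_0t$ there. Let $\psi(t)$ be the least value of $X$ or $Y$ in this region at time $t$. Suppose $\psi(t)<-\sqrt{2k}$ is attained, say, by $X$. At that point, \eqref{key} with $L=\psi(t)$ gives $D_\lambda X\leq\frac12\srho\,(2k-\psi^2)$. So the upper right derivative of the continuous function $\psi$ is at most
\[
\frac{2k-\psi^2}{2\rho_0(\alpha)^{-1/2}+M_0t},
\]
and by comparison $\psi$ reaches $-\infty$ in finite time.
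\end{remark}

\noindent\textbf{Example.} Let $\gamma=1$, $u_0=0$ and $\rho_0(x)=\dfrac{E_0}{\pi(1+x^2)}$. Then
\[
X_0(x)=-Y_0(x)=2\sqrt{\frac{\pi A}{E_0}}\;\frac{x}{\sqrt{1+x^2}}.
\]
By Theorems \ref{thm:global} and \ref{thm:break}, this gas, released from rest, stays smooth if $kE_0\geq2\pi A$ and breaks down if $kE_0<2\pi A$.

\end{document}
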